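\documentclass[11pt]{article}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsfonts,amssymb,amsthm,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\renewcommand\geq{\geqslant}
\renewcommand\leq{\leqslant}
\renewcommand\P{\mathbb P}
\newcommand\K{\mathbb K}
\newcommand\calf{\mathcal F}
\newcommand\calo{\mathcal O}
\newcommand\calp{\mathcal P}
\newcommand\gm{\mathfrak m}

\begin{document}

\title{The $I^{(3)}\subset I^2$ containment can fail for degree reasons}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct radical ideals $I$ of points in $\P^2$ whose initial degrees satisfy
$$\alpha(I^{(3)})<1.974\,\alpha(I).$$
Thus $I^{(3)}$ has nonzero elements in degrees in which $I^2$ has none. This disproves, already in the plane, an inequality conjectured by Harbourne and Huneke. Such ideals exist over an algebraically closed field if and only if its characteristic is not $2$. They arise by pulling back the non-Fano configuration along special endomorphisms of $\P^2$.

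\medskip\noindent\textbf{Mathematics Subject Classification (2020)}\enspace 14C20 $\cdot$ 13A15 $\cdot$ 14N20 $\cdot$ 14H20
\end{abstract}

\section{Introduction}\label{sec:intro}

Let $\K$ be an algebraically closed field and let $I\subset\K[\P^N]$ be the radical ideal of a finite set $Z\subset\P^N$. Its \emph{symbolic powers} are the ideals
$$I^{(m)}=\bigcap_{p\in Z}I(p)^m.$$
The \emph{initial degree} $\alpha(J)$ of a homogeneous ideal $J$ is the least degree of a nonzero form in $J$. Note that $\alpha(I^r)=r\alpha(I)$.

By the theorems of Ein, Lazarsfeld and Smith \cite{ELS} and of Hochster and Huneke \cite{HoHu}, one always has $I^{(Nr)}\subset I^r$. Huneke asked whether $I^{(3)}\subset I^2$ for $N=2$, and Harbourne \cite[Conjecture 8.4.2]{PSC} proposed $I^{(Nr-N+1)}\subset I^r$ in general. Dumnicki, Szemberg and Tutaj-Gasi\'nska \cite{DST} showed that $I^{(3)}\not\subset I^2$ for the dual Hesse configuration. Further counterexamples come from Fermat arrangements and finite geometries \cite{DST,HaSe}, from real arrangements \cite{Real}, from the Klein arrangement \cite{Sec}, and from flat pull-backs of all these \cite{Ake}. On the other hand, Bisui, H\`a and Mahato \cite{BHM} have recently proved that each fixed $I$ satisfies Harbourne's containment for $r\gg0$, and that in characteristic zero $I^{(2r)}\subset\gm^rI^r$ for $N=2$, where $\gm$ is the irrelevant ideal.

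In the example of \cite{DST} the element of $I^{(3)}\setminus I^2$ has degree $9$, whereas $I^2$ begins in degree $8$. For the Fermat arrangement of $3n$ lines these degrees are $3n$ and $2n+2$. To our knowledge, all planar examples in the literature are compatible with the following numerical conjecture from \cite[Section 4.1]{HaHu}, which is verified for several classes of configurations in \cite{HaHu,BCH}.

\begin{conjecture}[Harbourne--Huneke]\label{conj:HH}
For the radical ideal $I$ of a finite set of points in $\P^N$ and all $r\geq1$,
$$\alpha(I^{(Nr-N+1)})\geq r\alpha(I)+(r-1)(N-1).$$
\end{conjecture}

For $N=r=2$ it predicts, with one degree to spare, that Huneke's containment survives at the level of initial degrees.

\begin{question}\label{q:degree}
Does every radical ideal $I$ of points in $\P^2$ satisfy $\alpha(I^{(3)})\geq\alpha(I^2)$? Equivalently, if a plane curve of degree $d$ has multiplicity at least $3$ at each point of a finite set, must this set lie on a curve of degree at most $d/2$?
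\end{question}

In characteristic $2$ the answer is yes, because there $I^{(3)}\subset I^2$, see \cite[Lemma 4.1.2]{HaHu}. We prove that in every other characteristic the answer is no. More precisely, Theorem \ref{thm:main} and the elementary Proposition \ref{prop:lower} give
\begin{equation}\label{eq:bounds}
\sqrt3\;\leq\;\inf_{Z\subset\P^2}\frac{\alpha(I^{(3)})}{\alpha(I)}\;\leq\;\frac{70}{30+\sqrt{30}}=1.9730\ldots
\end{equation}
So Conjecture \ref{conj:HH} is false for $N=r=2$, and no change of the additive constant repairs it. In our examples $I^{(3)}$ is not contained in the integral closure of $I^2$, and $(I^{(3)})^k\not\subset I^r$ for all positive integers $k,r$ with $r\geq1.974\,k$. Theorem \ref{thm:height} extends the failure to ideals of every height $h\geq2$.

The construction uses three known tools. Flat pull-backs were brought into the containment problem by Akesseh \cite{Ake}. By themselves they multiply both initial degrees by the same number, and our gain comes from choosing the map so that additional triple points appear. We produce these points by splitting points of high multiplicity, an idea taken from the patchworking of singular curves, for which see the survey of Greuel and Shustin \cite{GS}. The points of high multiplicity are supplied by the asymptotic theorem of Alexander and Hirschowitz \cite{AH}.

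\section{The non-Fano configuration}\label{sec:nonFano}

From now on $\operatorname{char}\K\neq2$. Let $u_1,u_2,u_3$ be coordinates on $\P^2$. For $i\in\{1,2,3\}$ the indices $i+1$ and $i+2$ are read cyclically in $\{1,2,3\}$. Put
$$\begin{array}{ll}
\ell_0=u_1+u_2+u_3, & \ell_1=-u_1+u_2+u_3,\\
\ell_2=u_1-u_2+u_3, & \ell_3=u_1+u_2-u_3.
\end{array}$$
These four lines meet in pairs in the six points of the set
$$W=\{(0:1:\pm1),\ (1:0:\pm1),\ (1:\pm1:0)\}.$$
Together with the three coordinate lines they form the non-Fano configuration
$$f=u_1u_2u_3\,\ell_0\ell_1\ell_2\ell_3=0.$$
Its triple points are the points of $W$, and its double points are the three coordinate points. Since $\ell_{i+1}+\ell_{i+2}=2u_i$, the forms $\ell_1,\ell_2,\ell_3$ are linearly independent.

\begin{lemma}\label{lem:generators}
The ideal of $W$ is generated by the cubics
$$g_0=u_1u_2u_3\quad\mbox{and}\quad g_i=u_i(u_i^2-u_{i+1}^2-u_{i+2}^2),\quad i=1,2,3.$$
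\end{lemma}

\begin{proof}
Each line $\ell_j$ contains three points of $W$, so a conic through $W$ would contain all four lines. Hence $W$ imposes independent conditions on conics. Its ideal is therefore $3$-regular and is generated by $10-6=4$ cubics. The four cubics above vanish on $W$ and are linearly independent.
\end{proof}

Let $S=\K[x,y,z]$. We call a triple $U=(U_1,U_2,U_3)\in S_a^3$ of forms of degree $a\geq1$ \emph{admissible} if it has no common zero and if, for the morphism $\varphi:\P^2\to\P^2$ that it defines, the scheme $\varphi^{-1}(W)$ is reduced. This is a Zariski open condition on $U$. For any triple $U$ we write $T_j=\ell_j(U)$.

For admissible $U$ the curve $f(U)=0$ has degree $7a$, and its triple points $\varphi^{-1}(W)$ lie on four curves of degree $3a$. We remove these four generators with four further sets of triple points.

\begin{lemma}\label{lem:criterion}
Let $U\in S_a^3$ be admissible, let $t\geq1$, and let $Y_0,\dots,Y_3\subset\P^2$ be finite sets with the following properties.
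\begin{itemize}
\item[(i)] For $i=1,2,3$, at every point of $Y_i$ the form $U_{i+1}$ vanishes to order at least $2$ and $U_{i+2}$ vanishes.
\item[(ii)] At every point of $Y_0$ one of $T_1,T_2,T_3$ vanishes to order at least $3$, and $U_1U_2U_3$ does not vanish.
\item[(iii)] None of the sets $Y_0,\dots,Y_3$ lies on a curve of degree $t$.
\end{itemize}
Then the radical ideal $I$ of $Z=\varphi^{-1}(W)\cup Y_0\cup\dots\cup Y_3$ satisfies
$$\alpha(I^{(3)})\leq7a\quad\mbox{and}\quad\alpha(I)>3a+t.$$
\end{lemma}

\begin{proof}
The forms $U_i$ are a homogeneous system of parameters of $S$. So they are algebraically independent, and $S$ is free over $\K[U_1,U_2,U_3]$. In particular $f(U)\neq0$. By (i) and (ii) this form vanishes to order at least $3$ at every point of $Z$, which gives the first inequality.

The coordinate ring of $W$ has a free resolution of length $2$. By flatness so has $S/(g_0(U),\dots,g_3(U))$. Thus the ideal $(g_0(U),\dots,g_3(U))$ is saturated, and by admissibility it is the radical ideal of $\varphi^{-1}(W)$. Any $g\in I_{3a+t}$ can therefore be written as
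$$g=c_0g_0(U)+c_1g_1(U)+c_2g_2(U)+c_3g_3(U),\qquad c_i\in S_t.$$
Let $i\in\{1,2,3\}$. At a point of $Y_i$ we have $U_{i+1}=U_{i+2}=0$, hence $U_i\neq0$, and $g$ takes the value $c_iU_i^3$. So $c_i$ vanishes on $Y_i$, and $c_i=0$ by (iii). We are left with $g=c_0U_1U_2U_3$. By (ii) the form $c_0$ vanishes on $Y_0$, so $c_0=0$ as well.
\end{proof}

To answer Question \ref{q:degree} we need $t\geq a/2$. A count of parameters shows what to expect. Each $Y_i$ must have about $t^2/2$ points. A point as in (i), at an unspecified position, imposes $2$ conditions on $U$, and a point as in (ii) imposes $4$. This makes about $5t^2$ conditions on about $3a^2/2$ coefficients, which leaves room as long as $t/a<\sqrt{3/10}=0.547\ldots$ In the next two sections we prove that every such ratio can be reached.

\section{Star configurations}\label{sec:star}

Here we set up the local models for the sets $Y_i$. Let $\calp_k$ be the space of polynomials of degree at most $k$ on $\K^2$. Fix $M\geq2$ and put $\nu=\binom M2=\dim\calp_{M-2}$. We call points $q_1,\dots,q_\nu\in\K^2$ \emph{unisolvent} if no nonzero element of $\calp_{M-2}$ vanishes at all of them.

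For polynomials $A,B,T$ and a point $q\in\K^2$, let
$$E(A,B;q)=\bigl(A(q),\,\partial_xA(q),\,\partial_yA(q),\,B(q)\bigr)\in\K^4,$$
and let $E(T;q)\in\K^6$ be the list of coefficients of the terms of degree at most $2$ in $\xi$ of $T(q+\xi)$. A solution of a system of polynomial equations is \emph{regular} if the rank of the Jacobian matrix at this solution equals the number of equations.

\begin{lemma}\label{lem:local}
Each of the following systems has a regular solution in which $q_1,\dots,q_\nu$ are unisolvent.
\begin{itemize}
\item[(a)] For given binary forms $A^\circ,B^\circ$ of degree $M$, with $A^\circ$ squarefree, the system
$$E(A^\circ+h,\,B^\circ+h';\,q_k)=0,\qquad k=1,\dots,\nu,$$
in the unknowns $h,h'\in\calp_{M-1}$ and $q_1,\dots,q_\nu\in\K^2$.
\item[(b)] For a given squarefree binary form $T^\circ$ of degree $2M$, the system
$$E(T^\circ+h;\,q_k)=0,\qquad k=1,\dots,\nu,$$
in the unknowns $h\in\calp_{2M-1}$ and $q_1,\dots,q_\nu\in\K^2$.
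\end{itemize}
\end{lemma}

\begin{proof}
In case (b) we first factor $T^\circ=A^\circ B^\circ$ into two forms of degree $M$. In both cases write $A^\circ=L_1^\circ\cdots L_M^\circ$ with pairwise independent linear forms. Add constants to them to obtain lines $L_1,\dots,L_M$, no three of which are concurrent. Our points are the $\nu$ intersection points $q_{jk}$ of $L_j$ and $L_k$, for $j<k$. Put
$$A=L_1\cdots L_M,\qquad A_{jk}=A/(L_jL_k).$$
The polynomial $A_{jk}\in\calp_{M-2}$ is nonzero at $q_{jk}$ and vanishes at all the other points. Hence the points are unisolvent.

The forms $A^\circ/L_j^\circ$ are a basis of the binary forms of degree $M-1$. So we can write $B^\circ=\sum_j\lambda_jA^\circ/L_j^\circ$ with linear forms $\lambda_j$. Choose constants $e_j$ such that $\lambda_j+e_j$ vanishes at none of our points, and put
$$B=\sum_j(\lambda_j+e_j)\,A/L_j.$$
Then $A-A^\circ$ and $B-B^\circ$ lie in $\calp_{M-1}$. Let $\gm_{jk}=(L_j,L_k)$ be the ideal of $q_{jk}$. We have
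$$A\equiv\delta L_jL_k \pmod{\gm_{jk}^3},\qquad B\equiv\beta L_j+\gamma L_k\pmod{\gm_{jk}^2}$$
with nonzero constants $\beta,\gamma,\delta$ depending on $j,k$. Thus $(A,B)$ gives a solution of (a), and $T=AB$ gives a solution of (b). It remains to check that the differential of the left-hand sides is surjective. Its target has one block for each point, and moving $q_{jk}$ affects only the block of $q_{jk}$.

(a) Varying $h'$ by $A_{jk}$ changes the fourth coordinate in the block of $q_{jk}$ and nothing else. Moving $q_{jk}$ does not change the first coordinate to first order. It changes the second and third arbitrarily, because the Hessian of $A$ at $q_{jk}$ is invertible. So the image of the differential contains all vectors whose first coordinate in every block is zero. The first coordinates are then supplied by varying $h$ by the polynomials $A_{jk}$.

(b) Identify the block of $q_{jk}$ with $\K[x,y]/\gm_{jk}^3$. Moving $q_{jk}$ yields the derivatives of the cubic $L_jL_k(\beta L_j+\gamma L_k)$, that is, the span of
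$$2\beta L_jL_k+\gamma L_k^2\quad\mbox{and}\quad\beta L_j^2+2\gamma L_jL_k.$$
Varying $h$ by $AA_{jk}\in\calp_{2M-2}$ yields a nonzero multiple of $L_jL_k$ in this block and zero in all others. So the image contains $\bigoplus\gm_{jk}^2/\gm_{jk}^3$. Finally, the polynomials $A_{jk}^2$, $L_jA_{jk}^2$, $L_kA_{jk}^2$ lie in $\calp_{2M-3}$, span $\K[x,y]/\gm_{jk}^2$, and vanish to order at least $2$ at all the other points. Varying $h$ by them gives the rest of the target.
\end{proof}

\section{Counterexamples in the plane}\label{sec:plane}

We use the following case of \cite[Theorem 1.1]{AH}, which holds in every characteristic.

\begin{theorem}[Alexander--Hirschowitz]\label{thm:AH}
For every $m$ there is $d_0(m)$ with the following property. If $d\geq d_0(m)$ and $\Gamma\subset\P^2$ is a general union of fat points of multiplicities at most $m$, then the restriction map $S_d\to H^0(\calo_\Gamma(d))$ has maximal rank.
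\end{theorem}

Fix a real number $\theta$ with $0<\theta<\sqrt{3/10}$, and then an integer $M\geq2$ with
\begin{equation}\label{eq:M}
\theta^2<\frac3{10}\cdot\frac{M-1}{M+1}.
\end{equation}
For a large integer $a$ put
$$t=\lfloor\theta a\rfloor,\qquad n=\left\lfloor\frac{a(a-1)}{40M(M+1)}\right\rfloor.$$
Take $48n$ general points of $\P^2$ and divide them into four sets $X_0,\dots,X_3$ of $12n$ points each. Divide $X_0$ further into sets $X_1',X_2',X_3'$ of $10n$, $n$ and $n$ points respectively. Let $X$ be the set of all $48n$ points. For a finite set $Y$ we write $mY$ for the union of the fat points of multiplicity $m$ supported on $Y$. If $a$ is large enough, the following two statements hold.
\begin{itemize}
\item[(A)] Each of the three schemes
$$2MX_1'\qquad\mbox{and}\qquad M(X_1\cup X_2\cup X_3)\cup2MX_j'\quad(j=2,3)$$
imposes independent conditions on $S_{a-2}$.
\item[(B)] For $i=0,\dots,3$, no nonzero form of degree $t$ vanishes on $(M-1)X_i$.
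\end{itemize}
Indeed, the schemes in (A) have length $n(20M^2+10M)$ or $n(20M^2+19M)$, and this is at most $\binom a2=\dim S_{a-2}$. The schemes in (B) have length
$$6nM(M-1)=\frac3{10}\cdot\frac{M-1}{M+1}\cdot\frac{a^2}2+O(a),$$
which by \eqref{eq:M} exceeds $\dim S_t$ for large $a$. So both statements follow from Theorem \ref{thm:AH}.

We may assume that $X$ lies in the chart $z=1$, and we regard forms as polynomials on this chart. To a triple $U\in S_a^3$ and a point $p\in X$ we attach one or two \emph{marked forms} and an integer $\mu_p$:
$$\begin{array}{lll}
U_{i+1}\mbox{ and }U_{i+2}, & \mu_p=M, & \mbox{if }p\in X_i,\ i=1,2,3;\\[2pt]
T_j, & \mu_p=2M, & \mbox{if }p\in X_j',\ j=1,2,3.
\end{array}$$
Recording, for each $p$ and each form $G$ marked at $p$, the terms of $G(p+\xi)$ of degree less than $\mu_p$ defines a linear map
$$\rho:S_a^3\longrightarrow Q=\bigoplus_{(p,G)}\calp_{\mu_p-1}.$$

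\begin{lemma}\label{lem:linear}
The map $\rho$ is surjective. A general triple $U^0\in\ker\rho$ is admissible and has the following properties.
\begin{itemize}
\item[(i)] For $p\in X_i$, $i=1,2,3$, the part of degree $M$ of $U^0_{i+1}(p+\xi)$ is squarefree.
\item[(ii)] For $p\in X_j'$, the part of degree $2M$ of $\ell_j(U^0)(p+\xi)$ is squarefree, and $U_1^0U_2^0U_3^0$ does not vanish at $p$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\calf\subset\calo_{\P^2}^3$ be the sheaf of triples whose marked forms vanish to order at least $\mu_p$ at each $p\in X$. Then $\ker\rho=H^0(\calf(a))$ and $\operatorname{coker}\rho=H^1(\calf(a))$.

We show first that $H^1(\calf(a-2))=0$, that is, that in degree $a-2$ the jets of all marked forms can be prescribed at will. A triple $U$ amounts to a free choice of $T_1,T_2,T_3$. By (A) we can choose $T_1$ with the prescribed restriction to $2MX_1'$. Now let $p\in X_i$ with $i\in\{1,2,3\}$. Both $\ell_1,u_{i+1},u_{i+2}$ and $\ell_1,\ell_2,\ell_3$ are bases of the space of linear forms. So, with $T_1$ fixed, prescribing $U_{i+1}$ and $U_{i+2}$ modulo $\gm_p^M$ is the same as prescribing $T_2$ and $T_3$ modulo $\gm_p^M$. It remains to find, for $j=2$ and $j=3$ separately, a form $T_j$ with given restriction to $M(X_1\cup X_2\cup X_3)\cup2MX_j'$. This is possible by (A).

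Since also $H^2(\calf(a-3))=H^2(\calo(a-3))^3=0$, the sheaf $\calf$ is $(a-1)$-regular. Hence $\rho$ is surjective, and $\calf(a-1)$ and $\calf(a)$ are globally generated.

At $p\in X_i$ with $i\in\{1,2,3\}$ the stalk of $\calf$ is $\calo_p\oplus\gm_p^M\oplus\gm_p^M$. By global generation, the value $U_i(p)$ and the part of degree $M$ of $U_{i+1}(p+\xi)$ are arbitrary as $U$ ranges over $\ker\rho$. So a general $U^0$ satisfies (i) and maps $p$ to a coordinate point. In the same way, at $p\in X_j'$ the values of $T_{j+1}$ and $T_{j+2}$ and the part of degree $2M$ of $T_j(p+\xi)$ are arbitrary. So a general $U^0$ maps $p$ to a general point of the line $\ell_j$ and satisfies (ii). In particular no point of $X$ is a common zero of $U^0$ or is mapped to $W$.

Finally let $q\notin X$. Multiplying sections of $\calf(a-1)$ by linear forms, we see that the $1$-jet of $U\in\ker\rho$ at $q$ is arbitrary. Thus the triples vanishing at $q$ have codimension $3$ in $\ker\rho$. If linear forms $\lambda,\lambda'$ cut out a point of $W$, then the triples for which $\lambda(U)$ and $\lambda'(U)$ vanish at $q$ with dependent differentials also have codimension $3$. As $q$ moves in a surface, a general $U^0$ is admissible.
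\end{proof}

We now deform $U^0$ so that each point of $X$ splits into a small copy of one of the models of Section \ref{sec:star}.

\begin{lemma}\label{lem:deform}
For all sufficiently large $a$ there are an admissible $U\in S_a^3$ and sets $Y_0,\dots,Y_3$ satisfying the hypotheses of Lemma \ref{lem:criterion} with $t=\lfloor\theta a\rfloor$.
\end{lemma}

\begin{proof}
Fix $U^0$ as in Lemma \ref{lem:linear} and a linear right inverse $\sigma$ of $\rho$. For $h=(h_{p,G})\in Q$ and a parameter $\tau$, let $h^\tau\in Q$ have the components $\tau^{\mu_p}h_{p,G}(\xi/\tau)$. These are polynomials in $\tau$ divisible by $\tau$. Put
$$U(\tau,h)=U^0+\sigma(h^\tau),$$
so that $U(0,h)=U^0$. If $G$ is a form of $U(\tau,h)$ marked at $p$, then the terms of $G(p+\xi)$ of degree less than $\mu_p$ add up to $\tau^{\mu_p}h_{p,G}(\xi/\tau)$. Therefore
$$G^{[p]}(\xi):=\tau^{-\mu_p}G(p+\tau\xi)$$
is a polynomial in $\tau$, $h$ and $\xi$, and
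\begin{equation}\label{eq:limit}
G^{[p]}\big|_{\tau=0}=G_p^\circ+h_{p,G}.
\end{equation}
Here $G_p^\circ$ is the part of degree $\mu_p$ at $p$ of the corresponding marked form of $U^0$.

Introduce unknown points $q_{p,k}\in\K^2$ for $p\in X$ and $k=1,\dots,\nu$, and consider the polynomial system
\begin{equation}\label{eq:system}
\begin{aligned}
E\bigl(U_{i+1}^{[p]},U_{i+2}^{[p]};q_{p,k}\bigr)&=0&&\mbox{for }p\in X_i,\ i=1,2,3,\\
E\bigl(T_j^{[p]};q_{p,k}\bigr)&=0&&\mbox{for }p\in X_j',\ j=1,2,3,
\end{aligned}
\end{equation}
in $(\tau,h,q)$. By \eqref{eq:limit}, at $\tau=0$ it splits into systems in disjoint sets of unknowns, one for each $p\in X$. By Lemma \ref{lem:linear}, each of them is of one of the two types in Lemma \ref{lem:local}. So \eqref{eq:system} has a solution $o=(0,h^0,q^0)$ at which the Jacobian matrix with respect to $(h,q)$ has rank equal to the number of equations, and for each $p$ the points $q^0_{p,1},\dots,q^0_{p,\nu}$ are unisolvent.

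Choose a nonzero maximal minor of this Jacobian matrix, and fix the coordinates of $(h,q)$ not involved in it at their values in $o$. Near $o$ the remaining system defines a scheme which is \'etale over the $\tau$-line. We obtain a smooth irreducible curve $C$ of solutions of \eqref{eq:system}, passing through $o$, such that $\tau$ is a uniformizer of $R=\calo_{C,o}$. To each point of $C$ we attach the triple $U=U(\tau,h)$ and the sets
$$Y_i=\{p+\tau q_{p,k}\;:\;p\in X_i,\ 1\leq k\leq\nu\},\qquad i=0,\dots,3.$$
At $o$ the triple $U=U^0$ is admissible, and $U_1U_2U_3$ has no zero on $Y_0=X_0$. Both properties persist on a neighbourhood of $o$. Where $\tau\neq0$, the equations \eqref{eq:system} are exactly the vanishing conditions in (i) and (ii) of Lemma \ref{lem:criterion}. So these two hypotheses hold at a general point of $C$.

For hypothesis (iii), fix $i\in\{0,\dots,3\}$. It suffices to show that the matrix evaluating $S_t$ at the points of $Y_i$ has trivial kernel over the function field of $C$. Suppose it does not. After scaling, we get a form $g$ of degree $t$ with coefficients in $R$ which vanishes at all points $p+\tau q_{p,k}$ with $p\in X_i$, and whose reduction $\bar g\in S_t$ modulo $\tau$ is nonzero. For $p\in X_i$ write $g(p+\xi)=\sum_eg_{p,e}(\xi)$ with $g_{p,e}$ homogeneous of degree $e$. Then
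$$\sum_{e\leq M-2}\tau^eg_{p,e}(q_{p,k})\equiv0\pmod{\tau^{M-1}},\qquad k=1,\dots,\nu.$$
By unisolvence at $o$, the matrix evaluating $\calp_{M-2}$ at $q_{p,1},\dots,q_{p,\nu}$ is invertible over $R$. So all coefficients of the polynomial $\sum_{e\leq M-2}\tau^eg_{p,e}(\xi)$ are divisible by $\tau^{M-1}$. It follows that $\tau$ divides $g_{p,e}$ for every $e\leq M-2$. Thus $\bar g$ vanishes on $(M-1)X_i$, contrary to (B).
\end{proof}

\begin{theorem}\label{thm:main}
Let $\K$ be an algebraically closed field of characteristic different from $2$, and let
$$c<\frac{30+\sqrt{30}}{70}=0.5068\ldots$$
For every sufficiently large $d$ there is a finite set of points in $\P^2$ whose radical ideal $I$ satisfies
$$\alpha(I^{(3)})\leq d\quad\mbox{and}\quad\alpha(I)>cd.$$
In particular, there are such ideals with $\alpha(I^{(3)})<1.974\,\alpha(I)$ and with $\alpha(I^2)-\alpha(I^{(3)})$ arbitrarily large.
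\end{theorem}

\begin{proof}
The assumption says that $7c<3+\sqrt{3/10}$. Choose $\theta$ with $0<\theta<\sqrt{3/10}$ and $7c<3+\theta$, and put $a=\lfloor d/7\rfloor$. For large $d$, Lemmas \ref{lem:deform} and \ref{lem:criterion} give an ideal with $\alpha(I^{(3)})\leq7a\leq d$ and
$$\alpha(I)\geq3a+\lfloor\theta a\rfloor+1>(3+\theta)a>cd.$$
For the last sentence take $c=1/1.974=0.5065\ldots$
\end{proof}

The non-containments announced in the introduction follow by comparing degrees. The integral closure of $I^2$ lies in the integrally closed ideal $(x,y,z)^{2\alpha(I)}$, and $I^{(3)}$ does not. If $r\geq1.974\,k$, then $(I^{(3)})^k$ begins in degree $k\alpha(I^{(3)})<r\alpha(I)$, so it is not contained in $I^r$.

\section{Higher heights and exponents}\label{sec:further}

For a radical ideal $J$ of pure height $h$, Harbourne's containment with $r=2$ reads $J^{(h+1)}\subset J^2$. Since $\lfloor3h/2\rfloor\geq h+1$ for $h\geq2$, the next result shows that it can fail for degree reasons in every such height. The construction imitates the star configurations of \cite{BH}, with copies of our plane example in place of hyperplanes.

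\begin{theorem}\label{thm:height}
Let $\operatorname{char}\K\neq2$. For every $h\geq2$ there is a homogeneous radical ideal $J$ of pure height $h$ in a polynomial ring over $\K$ such that
$$\alpha\bigl(J^{(\lfloor3h/2\rfloor)}\bigr)<1.974\,\alpha(J).$$
\end{theorem}

\begin{proof}
By Theorem \ref{thm:main} there are a radical ideal of points $I\subset S$ and a nonzero form $F\in I^{(3)}$ of degree $d<1.974\,\alpha(I)$. Let $\Sigma\subset\K^3$ be the union of lines defined by $I$. Write $h=2j+\varepsilon$ with $\varepsilon\in\{0,1\}$. For $s>j$, let $V\subset(\K^3)^s$ consist of the points $(v_1,\dots,v_s)$ such that $v_i\in\Sigma$ for some $j$ indices $i$ and, if $\varepsilon=1$, also $F(v_i)=0$ for one further index. The radical ideal $J\subset S^{\otimes s}$ of $V$ is homogeneous of pure height $h$. The form $F(v_1)\cdots F(v_s)$ lies in $P^{3j+\varepsilon}$ for every minimal prime $P$ of $J$. Hence
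$$\alpha\bigl(J^{(\lfloor3h/2\rfloor)}\bigr)\leq sd.$$

Choose a homogeneous $\K$-basis of $S$ containing a basis of $I$, and take the product basis of $S^{\otimes s}$. For any set $\Lambda$ of $j+1$ indices, $V$ contains the locus where $v_i\in\Sigma$ for all $i\in\Lambda$. Tensor products of reduced $\K$-algebras are reduced, so the radical ideal of this locus is spanned by the basis elements having a factor from $I$ in some position $i\in\Lambda$. Intersecting over all $\Lambda$, we see that $J$ lies in the span of the basis elements with at most $j$ factors outside $I$. Thus $\alpha(J)\geq(s-j)\alpha(I)$, and the claim follows for large $s$.
\end{proof}

Back in the plane, the genus formula limits how badly Conjecture \ref{conj:HH} can fail. The case $r=2$ of the following statement is the lower bound in \eqref{eq:bounds}.

\begin{proposition}\label{prop:lower}
In any characteristic, the radical ideal $I$ of a finite set $Z\subset\P^2$ satisfies
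$$\alpha(I^{(2r-1)})\geq\sqrt{r^2-1}\;\alpha(I)\qquad\mbox{for all }r\geq2.$$
\end{proposition}

\begin{proof}
Let $F\in I^{(2r-1)}$ be a nonzero form of degree $d$. We prove $d\geq\sqrt{r^2-1}\,\alpha(I)$ by induction on $d$, allowing $Z=\emptyset$, for which $\alpha(I)=0$. Suppose first that $F=G^rF'$ with $\deg G>0$. Let $I'$ be the ideal of the points of $Z$ at which $G$ does not vanish. Then $F'\in(I')^{(2r-1)}$ and $\alpha(I)\leq\deg G+\alpha(I')$, so the claim follows by induction.

Otherwise $F=\prod F_i^{e_i}$ with distinct irreducible curves $F_i$ of degrees $d_i$ and with $e_i\leq r-1$. Let $m_{ip}$ be the multiplicity of $F_i$ at $p$. The genus formula gives $d_i^2\geq\sum_pm_{ip}(m_{ip}-1)$, and B\'ezout's theorem gives $d_id_j\geq\sum_pm_{ip}m_{jp}$ for $i\neq j$. Hence
$$d^2\geq\sum_{p\in Z}\Bigl[\Bigl(\sum_ie_im_{ip}\Bigr)^2-\sum_ie_i^2m_{ip}\Bigr].$$
For fixed $p$, consider the list in which each $e_i$ is repeated $m_{ip}$ times. Its entries are at most $r-1$, their sum is at least $2r-1$, and the bracket is twice the sum of their pairwise products. Decreasing entries does not increase the bracket, so to bound it from below we may assume that the sum is $2r-1$. By convexity the sum of squares is then largest for the list $(r-1,r-1,1)$. So the bracket is at least $2(r^2-1)$. Since $|Z|\geq\binom{\alpha(I)+1}2$, we get $d^2\geq(r^2-1)\alpha(I)^2$.
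\end{proof}

We do not know the exact value of the infimum in \eqref{eq:bounds}, and our construction does not decide what happens for higher exponents.

\begin{question}
Let $\K=\mathbb C$ and $r\geq3$. Is there a radical ideal $I$ of points in $\P^2$ with
$$\alpha(I^{(2r-1)})<\alpha(I^r)\,?$$
\end{question}

By Proposition \ref{prop:lower}, an example with $r=3$ would have $\sqrt8\leq\alpha(I^{(5)})/\alpha(I)<3$.

\end{document}
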